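\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Co}{\mathfrak C}
\newcommand{\hC}{\widehat{\mathfrak C}}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\LX}{\mathcal L_X}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\mathbf n}
\newcommand{\tg}{\mathbf t}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[H-surfaces in cones]{H-surfaces in cones: optimal existence conditions\\
and uniqueness without stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
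\subjclass[2020]{53A10, 35J93, 53C12}
\keywords{Prescribed mean curvature, Plateau's problem, radial graphs, foliations}

\begin{abstract}
We consider disk-type surfaces of prescribed mean curvature $H$ in a convex cone of
$\R^3$. For a circular cone of angular radius $\beta$ we prove that every rectifiable
Jordan curve bounds a least energy $H$-surface, provided that $2|H(p)||p|\le\cot\beta$
on the boundary of the cone and $2|H(p)||p|\le\Lambda(\beta)$ inside. Here
$\Lambda(\beta)>\max\{2,\cot(\beta/2)\}$ is determined by an ordinary differential
equation. Neither constant can be increased, for any $\beta\in(0,\frac\pi2)$. We then
prove a theorem of Rad\'o type. If $\lambda\mapsto\lambda H(\lambda p)$ is
nondecreasing and suitably bounded, a positively oriented radial graph over the
boundary of a convex spherical domain bounds exactly one $H$-surface in the cone, and
this surface is a radial graph. No stability or minimality is assumed.
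\end{abstract}
\maketitle

\section{Introduction}

This paper deals with two questions about surfaces of prescribed mean curvature in a
cone. How large may the curvature be, if every Jordan curve in the cone is to bound
such a surface? And when is the surface unique and a radial graph?

Throughout, $\Omega\subset\Sp$ is a convex domain whose closure lies in an open
hemisphere. Its boundary is of class $C^{2,\alpha}$ and has geodesic curvature
$\kappa\ge0$. We write
\[
\Co_\Omega=\{rq: r>0,\ q\in\Omega\},\qquad
\Sigma_\Omega=\partial\Co_\Omega\setminus\{0\},\qquad
\hC_\Omega=\Co_\Omega\cup\Sigma_\Omega .
\]
If $\Omega$ is the cap $D_\beta$ with centre $e_3$ and radius
$\beta\in(0,\frac\pi2)$, then $\kappa=\cot\beta$, and we write $\beta$ in place of
$\Omega$. Let $B$ be the open unit disk, $H\colon\hC_\Omega\to\R$ a function and
$\Gamma$ an oriented Jordan curve. An \emph{$H$-surface spanning $\Gamma$} is a map
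$X\in C^0(\overline B,\R^3)\cap C^2(B,\R^3)$ such that
\[
\Delta X=2H(X)\,X_u\wedge X_v,\qquad |X_u|^2-|X_v|^2=0=X_u\cdot X_v\qquad\text{in }B,
\]
and $X|_{\partial B}$ is an orientation preserving homeomorphism onto $\Gamma$.
Branch points are allowed. Our hypotheses concern the scale invariant quantity
\[
h(p):=2|p|H(p).
\]

Caldiroli and Iacopetti \cite{CI} proved that every rectifiable Jordan curve in
$\hC_\beta$ bounds an $H$-surface in $\hC_\beta$ if $H\in C^1(\overline{\Co_\beta})$
and
\begin{equation}\label{old}
|h|\le\frac{\cos\beta}{1+\cos\beta}.
\end{equation}
To state the optimal conditions, recall that the radial graph
$\{e^{f(q)}q: q\in\overline\Omega\}$, oriented away from the vertex, has mean
curvature $H$ exactly when $\M f=h(e^fq)$, where
\[
\M f:=\dv_{\Sp}\frac{\nabla f}{W}-\frac2W,\qquad W=\sqrt{1+|\nabla f|^2}.
\]
Define
\[
\Lambda(\Omega):=\sup_{f\in C^2(\overline\Omega)}\min_{\overline\Omega}(-\M f),\qquad
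\mu(\Omega):=\sup_{f\in C^2(\overline\Omega)}\min_{\overline\Omega}\M f .
\]
Both numbers are nonincreasing in $\Omega$. Lemma \ref{constants} identifies
$\Lambda(\beta)$ through an ordinary differential equation and gives
\begin{equation}\label{bounds}
\max\{2,\cot\tfrac\beta2\}<\Lambda(\beta)<2+\cot\tfrac\beta2,\qquad
\mu(\beta)>\cot\beta .
\end{equation}
In particular $\Lambda(\Omega)$ and $\mu(\Omega)$ are positive. We use the conditions
\begin{gather}
|h(p)|\le\kappa(p/|p|)\quad\text{for all }p\in\Sigma_\Omega,\label{H1}\\
\limsup_{p\to0}|h(p)|<\mu(\Omega).\label{H2}
\end{gather}
Condition \eqref{H1} says that $|H|$ does not exceed the mean curvature of
$\Sigma_\Omega$. Condition \eqref{H2} is automatic if $H$ is bounded near the vertex,
as it is in \cite{CI}.

\begin{theorem}\label{T1}
Let $H\in C^1(\hC_\Omega)$ satisfy \eqref{H1} and \eqref{H2}. Assume that
$\sup|h|<\Lambda(\Omega)$, or that $\Omega=D_\beta$ and $\sup|h|\le\Lambda(\beta)$.
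Then every oriented rectifiable Jordan curve in $\hC_\Omega$ is spanned by a least
energy $H$-surface $X$ contained in $\hC_\Omega$. If the inequality in \eqref{H1} is
strict everywhere, then $X(B)\subset\Co_\Omega$.
\end{theorem}

On $\Sigma_\beta$ this multiplies the bound \eqref{old} by $\cot\frac\beta2$. In the
interior it allows values larger than $2$ for every $\beta$, whereas the bound in
\eqref{old} is less than $\frac12$ and tends to $0$ as $\beta\to\frac\pi2$. The next
theorem shows that no further gain is possible. It excludes all $H$-surfaces in the
cone, and not just minimizers.

\begin{theorem}\label{T2}
\emph{(i)} Let $H\in C^1(\hC_\Omega)$ satisfy \eqref{H2} and
$\sup|h|<\Lambda(\Omega)$. If \eqref{H1} fails at some point, then some oriented
$C^{2,\alpha}$ Jordan curve in $\hC_\Omega$ is spanned by no $H$-surface in
$\hC_\Omega$.

\emph{(ii)} Let $\beta\in(0,\frac\pi2)$ and $\lambda>\Lambda(\beta)$. There are
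$H\in C^\infty(\overline{\Co_\beta})$, satisfying \eqref{H1} and $|h|\le\lambda$, and
an oriented circle in $\hC_\beta$ which is spanned by no $H$-surface in $\hC_\beta$.
\end{theorem}

In particular, a single bound $|H(p)||p|\le c$ on $\overline{\Co_\beta}$ guarantees
existence for all curves if and only if $c\le\frac12\cot\beta$.

For the second question, let $\Gamma=\{e^{\varphi(q)}q:q\in\partial\Omega\}$ carry the
boundary orientation of $\Omega$, where $\Sp$ is oriented by its outer normal. We call
$\Gamma$ a \emph{positive radial contour} over $\partial\Omega$. As in \cite{CI}, we
assume
\begin{equation}\label{mon}
H(p)+\nabla H(p)\cdot p\ge0,
\end{equation}
which means that $h$ is nondecreasing along rays.

\begin{theorem}\label{T3}
Let $H\in C^{1,\alpha}_{\rm loc}(\hC_\Omega)$ satisfy \eqref{H1}, \eqref{mon} and
\begin{equation}\label{H3}
-\Lambda(\Omega)<\inf h,\qquad \sup h<\mu(\Omega).
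\end{equation}
Let $\Gamma$ be a positive radial contour over $\partial\Omega$ of class
$C^{2,\alpha}$. Then, up to conformal automorphisms of $B$, exactly one $H$-surface
$X$ in $\hC_\Omega$ spans $\Gamma$. It has no branch points, and
$X/|X|\colon\overline B\to\overline\Omega$ is a diffeomorphism.
\end{theorem}

Following \cite{CI}, call $\Omega$ \emph{$\beta$-convex} if every point of
$\partial\Omega$ lies on the boundary of a cap of radius $\beta$ containing $\Omega$.

\begin{corollary}\label{cor}
Let $H\in C^{1,\alpha}_{\rm loc}(\hC_\beta)$ satisfy \eqref{mon} and
$|H(p)||p|\le\frac12\cot\beta$. Let $\Omega\subset D_\beta$ be $\beta$-convex, and let
$\Gamma$ be as in Theorem \ref{T3}. Then, up to reparametrization, exactly one
$H$-surface in $\hC_\beta$ spans $\Gamma$, and it is a radial graph over
$\overline\Omega$.
\end{corollary}

In \cite[Theorems 1.2 and 6.1]{CI} the graph property is obtained under \eqref{old},
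for $C^{3,\alpha}$ contours, and only for stable surfaces. For stable surfaces we can
also drop \eqref{H3} (Proposition \ref{stable}). Two points remain open here. We prove
the optimality of $\Lambda(\Omega)$ only for circular cones. For these cones the
constants in \eqref{H3} are optimal among homogeneous $H$ (Remark \ref{last}), but we
do not know whether $\mu$ can be increased when $H$ is bounded at the vertex.

We now describe earlier work. The optimal constant bound for $H$-surfaces in a cylinder
is due to Gulliver and Spruck \cite{GS1}. Theorem \ref{T1} follows the scheme of
\cite{GS2} and of Steffen \cite{St}, which combines a boundary condition like
\eqref{H1} with an isoperimetric condition. Our contribution to it consists in the
barriers that give the exact threshold. For $\beta=\frac\pi4$, Sauvigny \cite{Sa3}
proved a maximum principle under the optimal bound and solved the Dirichlet problem for
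radial graphs over domains supported by congruent cones. Radial graphs are also
studied in \cite{Se,CG,Sa2,BH}. The graph property of parametric solutions goes back
to Rad\'o \cite{Ra} for $H=0$, and to \cite{GS3} for constant $H$. For variable $H$,
the projectability theorems that we know \cite{Sa1,CI,Mu} assume stability.

The obstacle to removing stability is one of orientation. If an $H$-surface touches an
$H$-graph with the opposite normal, the comparison principle says nothing. We avoid
this by looking only at tangencies with \emph{equal} normals. Given a foliation by
$H$-surfaces, these tangencies are zeros of a component $b$ of $X_w$ which satisfies
$|b_{\bar w}|\le C|b|$. If $\Gamma$ lies on a leaf, the boundary condition forces
$b\equiv0$. Applied to a foliation by graphs this gives Theorem \ref{T3}. Applied to a
foliation with an annular leaf it gives Theorem \ref{T2}(ii). Counting tangencies is
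an idea of Rad\'o, developed for minimal foliations in \cite{HMW}. Our argument is also
related to Hopf's index method as extended in \cite{GM}, and its last step is the one
used by Nitsche \cite{Ni} for free boundary disks.

Section 2 contains the barriers and the proof of \eqref{bounds}. Theorem \ref{T1} is
proved in Section 3, and the result on foliations in Section 4. Section 5 treats radial
graphs, and Section 6 proves Theorem \ref{T2}.

\section{Notation and preliminary results}

We write $r=|p|$, $q=Pp=p/|p|$ and $w=u+iv$. The radial and angular derivatives of $X$
on $\partial B$ are $X_\varrho$ and $X_\phi$. For a conformal map, $E=|X_u|^2$, and
$N=X_u\wedge X_v/E$ where $E>0$. The outer unit normal of $\Sigma_\Omega$ is $\n$.

A map in $H^1(B,\R^3)$ is \emph{admissible} if its trace is a continuous, weakly
monotone parametrization of the oriented curve $\Gamma$. Given a $C^1$ field $Q$ with
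$\dv Q=2H$, the energy is
\[
\F(X)=\int_B\tfrac12|\nabla X|^2+Q(X)\cdot X_u\wedge X_v .
\]
By Stokes' theorem, the difference between the energies of two continuous admissible
maps into a contractible region does not depend on $Q$. \emph{Least energy} means
minimizing $\F$ among all continuous admissible maps $\overline B\to\hC_\Omega$. We
need two classical results.

\begin{theorem}[{\cite[Sect.~4.7]{DHT}}]\label{obstacle}
Let $K'$ be the closure of a bounded open set with $C^2$ boundary. Let
$Q\in C^1(K',\R^3)$ satisfy $\max|Q|<1$, with $\dv Q=2H$ Lipschitz. If there are
admissible maps with values in $K'$, then $\F$ has a minimizer among them. The
minimizer is continuous on $\overline B$ and conformal a.e. If its image lies in the
interior of $K'$, it is an $H$-surface spanning $\Gamma$.
\end{theorem}

\begin{theorem}[{\cite{He2}, \cite[Sect.~2.3]{DHT}}]\label{reg}
If $H$ is locally Lipschitz and $\Gamma$ is a regular $C^{2,\alpha}$ curve, then every
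$H$-surface spanning $\Gamma$ belongs to $C^{2,\alpha}(\overline B,\R^3)$.
\end{theorem}

For a $C^2$ function $\rho$ and a conformal map $X\in H^1$, set
\[
\LX\rho=D^2\rho(X_u,X_u)+D^2\rho(X_v,X_v)+2H(X)\nabla\rho\cdot X_u\wedge X_v .
\]
Then $\LX(\chi\circ\rho)=\chi'\LX\rho+\chi''|\nabla(\rho\circ X)|^2$. If $X$ is an
$H$-surface, $\LX\rho=\Delta(\rho\circ X)$. We call $\rho$ a \emph{strict barrier} on a
set if $\nabla\rho\ne0$ and $\dv(\nabla\rho/|\nabla\rho|)>2|H|$ there.

\begin{lemma}\label{barrier}
Let $K$ be compact. The following inequalities hold at points mapped into $K$, with
positive constants independent of $X$.
\begin{itemize}
\item[(a)] If $\rho$ is a strict barrier on $K$, then
$\LX\rho\ge cE-C|\nabla(\rho\circ X)|^2$. Hence $\LX e^{A\rho}\ge c'E$ for some $A>0$.
\item[(b)] If $|\nabla\rho|\equiv1$, then
$\LX\rho\ge(\Delta\rho-2|H|)E-C|\nabla(\rho\circ X)|^2$.
\end{itemize}
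\end{lemma}

\begin{proof}
Assume $E>0$. Let $n=\nabla\rho/|\nabla\rho|$, and let $T$ be the length of the
component of $\nabla\rho$ orthogonal to $N$. Then $ET^2=|\nabla(\rho\circ X)|^2$ and
\[
E^{-1}\LX\rho\ge|\nabla\rho|(\dv n-2|H|)+D^2\rho(n,n)-D^2\rho(N,N).
\]
The last difference is $O(T)$, so Young's inequality gives (a). In case (b) we have
$D^2\rho(n,\cdot)=0$, so the difference is $O(T^2)$.
\end{proof}

By (a) and the maximum principle, an $H$-surface $X$ has the following property:
\begin{equation}\label{mp}
\text{if $\rho\le L$ on $\Gamma$ and $\rho$ is a strict barrier on
$X(\overline B)\cap\{\rho\ge L\}$, then $\rho\circ X\le L$.}
\end{equation}
Our barriers come from radial graphs. The level sets of $\log r-f(q)$ have unit normal
$\nu_f=(q-\nabla f)/W$, and $\dv\nu_f=-\M f/r$. Thus $\log r-f$ is a strict barrier
where $-\M f>|h|$, and $f-\log r$ is one where $\M f>|h|$.

Let $d$ be the signed distance from $\Sigma_\Omega$, positive outside the cone, and let
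$\pi$ be the nearest point projection. Near $\Sigma_\Omega$,
\begin{equation}\label{dist}
\Delta d=\frac{k}{1+kd},\qquad k(p):=\frac{\kappa(P\pi(p))}{|\pi(p)|}\ge0 .
\end{equation}

\begin{lemma}\label{hopf}
Let $H\in C^1(\hC_\Omega)$ satisfy \eqref{H1}, and let $X$ be an $H$-surface in
$\hC_\Omega$. Then $X(\overline B)\subset\Sigma_\Omega$ or $X(B)\subset\Co_\Omega$. In
the second case, if $X\in C^2(\overline B)$, then $X_\varrho\cdot\n>0$ at all points of
$\partial B$ mapped into $\Sigma_\Omega$.
\end{lemma}

\begin{proof}
For $d\le0$ small, \eqref{dist} and \eqref{H1} give
$\Delta d\ge k\ge2|H\circ\pi|\ge2|H|+Cd$. By Lemma \ref{barrier}(b), the function
$y=d\circ X\le0$ satisfies $\Delta y\ge Cy-C|\nabla y|$ near each of its zeros. Apply
the strong maximum principle and Hopf's lemma.
\end{proof}

We turn to caps. Let $\theta$ be the angle from $e_3$. For $f=f(\theta)$ put
$\tan\psi=-f'$ and $s=\sin\psi$. Then $-\M f=\D\psi$, where
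\[
\D\psi:=(2+\psi')\cos\psi+\sin\psi\cot\theta=s'+s\cot\theta+2\sqrt{1-s^2}.
\]
Given a smooth rotationally symmetric function $F\ge0$, let $s_F=\sin\psi_F$ solve
$\D\psi=F$, $\psi(0)=0$, continued as long as $|s_F|<1$. Equivalently,
\begin{equation}\label{int}
s_F(\theta)\sin\theta=\int_0^\theta\Big(F-2\sqrt{1-s_F^2}\Big)\sin\theta'\,d\theta' .
\end{equation}
Near the axis, \eqref{int} is a contraction for $s_F/\sin\theta$ as a function of
$1-\cos\theta$. So the solution is unique, defines a smooth function $f$ on a cap, and
depends smoothly on parameters. For the constants $F=0$ and $F=2$ we have
$s_0=-\sin\theta$ and $s_2=0$.

If $F_1\le F_2$, then $s_{F_1}\le s_{F_2}$, because $y=(s_{F_2}-s_{F_1})\sin\theta$
satisfies $y(0)=0$ and $y'\ge c(\theta)y$ with $c$ locally bounded. If $s_F$ reaches
$1$ at $\vartheta$, then $s_F'(\vartheta)=F(\vartheta)-\cot\vartheta$. Comparing left
derivatives, we find:
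\begin{equation}\label{strict}
\text{if $F_1\le F_2$ and $F_1(\vartheta)<F_2(\vartheta)$, then $s_{F_1}$ and $s_{F_2}$
cannot both reach $1$ at $\vartheta$.}
\end{equation}

\begin{lemma}\label{constants}
$\Lambda(\beta)$ is the unique constant $\ell$ for which $s_\ell$ reaches $1$ at
$\theta=\beta$. The corresponding function $f_*$ is bounded. For
$\ell>\Lambda(\beta)$, $s_\ell$ reaches $1$ before $\beta$. Moreover \eqref{bounds}
holds.
\end{lemma}

\begin{proof}
If $s_\ell$ reaches $1$ at $\vartheta$, then \eqref{int} gives
$\cot\frac\vartheta2<\ell<2+\cot\frac\vartheta2$. In particular $s_\ell'(\vartheta)>0$.
Thus the corresponding orbit of the smooth system
\[
\dot\theta=\cos\psi,\qquad\dot\psi=\ell-2\cos\psi-\sin\psi\cot\theta
\]
crosses $\psi=\frac\pi2$ transversally, and $\vartheta$ depends continuously on $\ell$
nearby.

The set of $\ell\ge2$ such that $s_\ell<1$ on $[0,\beta]$ contains $2$ and is
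relatively open. It is bounded, since $s_\ell\ge(\ell-2)\tan\frac\theta2$. So it is an
interval $[2,\ell_*)$, and by continuity $s_{\ell_*}$ reaches $1$ exactly at $\beta$.
The function $f_*$ is bounded because $s'_{\ell_*}(\beta)>0$. The assertion about
$\ell>\ell_*$ follows from \eqref{strict}.

Clearly $\Lambda(\beta)\ge\ell_*$. Conversely, let $f\in C^2(\overline{D_\beta})$.
Since $f_*'\to-\infty$ at $\beta$, the function $f-f_*$ has an interior minimum, and
there $-\M f\le\ell_*$. Hence $\Lambda(\beta)=\ell_*$.

For $\mu$, put $s=\sin\psi=f'/W$. The equation $\M f=\ell$ becomes
\begin{equation}\label{odemu}
s'+s\cot\theta-2\sqrt{1-s^2}=\ell,\qquad s(0)=0 .
\end{equation}
Take $\ell=\cot\beta$. Then $s>0$ for $\theta>0$. Suppose that $s$ reaches $1$ at
$\vartheta\le\beta$. Then $0\le s'(\vartheta)=\cot\beta-\cot\vartheta$, so
$\vartheta=\beta$. We obtain an orbit of
\[
\dot\theta=\cos\psi,\qquad\dot\psi=\cot\beta+2\cos\psi-\sin\psi\cot\theta
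\]
that tends to the equilibrium $(\beta,\frac\pi2)$ within $\{\theta<\beta\}$. This is
impossible, since the eigenvalues at the equilibrium are $-1\pm i\cot\beta$ and
converging orbits spiral around it. So $s<1$ on $[0,\beta]$. The same is true for
slightly larger $\ell$, whence $\mu(\beta)>\cot\beta$.
\end{proof}

\section{Existence of least energy $H$-surfaces}

This section contains the proof of Theorem \ref{T1}.

\medskip\noindent\textbf{Step 1:} Barriers.
By \eqref{H2} there are $r_0>0$ and a smooth $f^-$ with $\M f^-(q)>|h(rq)|$ for
$r\le r_0$. We claim that there is $M$ with the following property: for every $R>1$
there is a smooth $f^+$ such that
\begin{equation}\label{fplus}
|f^+|\le M,\qquad -\M f^+(q)>|h(rq)|\quad
\text{for }q\in\overline\Omega,\ R^{-1}\le r\le R .
\end{equation}
If $\sup|h|<\Lambda(\Omega)$, this follows from the definition of $\Lambda(\Omega)$.

Otherwise $\Omega=D_\beta$. Write $\Lambda=\Lambda(\beta)$. Since
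$|h|\le\cot\beta<\Lambda$ on $\Sigma_\beta$, there is a smooth $F=F(\theta)$ with
$|h|\le F\le\Lambda$ for $R^{-1}\le r\le R$ and $F(\beta)<\Lambda$. By comparison and
\eqref{strict}, we have $s_0\le s_F\le s_\Lambda$ and $s_F<1$ on $[0,\beta]$. For small
$\e>0$, the function $f^+$ associated with $s_{F+\e}$ and normalized by $f^+(0)=0$
satisfies \eqref{fplus} with $M=1+\int_0^\beta(\tan\theta+|f_*'|)\,d\theta$.

\medskip\noindent\textbf{Step 2:} The obstacle.
Take $L$ large and $\log R=L+M+\max|f^-|+1$. Extend $f^\pm$ smoothly to $\Sp$ and set
\[
\rho_1=d,\qquad\rho_2=\log r-f^+-L,\qquad\rho_3=f^--\log r-L,\qquad
K_L=\hC_\Omega\cap\{\rho_2\le0,\ \rho_3\le0\}.
\]
For large $L$ the set $K_L$ contains $\Gamma$, and its face $\{\rho_3=0\}$ lies in
$\{r<r_0\}$ and is disjoint from the face $\{\rho_2=0\}$. Since $K_L$ is bi-Lipschitz
equivalent to a closed ball and $\Gamma$ is rectifiable, there are admissible maps with
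values in $K_L$.

Let $U$ be a small bounded neighbourhood of $K_L$. Extend $H$ to $U$ by
$H=(1-Ad)\,H\circ\pi$ where $d>0$, with a constant $A\ge k$. This extension is
Lipschitz. If $U$ is small enough, then on $\overline U$:
\begin{itemize}
\item $2|H|\le\Delta d$ where $d>0$, by \eqref{H1} and \eqref{dist};
\item $\rho_2$ is a strict barrier;
\item $\rho_3$ is a strict barrier where $\rho_3\ge0$.
\end{itemize}
By Lemma \ref{barrier}, $\LX\rho_i\ge-C|\nabla(\rho_i\circ X)|^2$ where $\rho_i>0$.

Define $G=\sum_i(\rho_i)_+^4\in C^2(U)$ and $K'=\{p\in U:G(p)\le\e^4\}$. For small $\e$
the set $K'$ is compact and contains $K_L=\{G=0\}$ in its interior. Its boundary is of
class $C^2$. Indeed $\rho_2$ and $\rho_3$ are not positive simultaneously, and neither
of their gradients is parallel to $\nabla d$ where $d$ is small, because
$p\cdot\nabla d=d$ and $|p\cdot\nabla\rho_2|=|p\cdot\nabla\rho_3|=1$. Finally, for every
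conformal $X$ with values in $K'$ and small $\e$,
\begin{equation}\label{LG}
\LX G\ge\sum_i4(3-C\e)(\rho_i\circ X)_+^2|\nabla(\rho_i\circ X)|^2
\ge\sum_i\big|\nabla(\rho_i\circ X)_+^2\big|^2 .
\end{equation}

\medskip\noindent\textbf{Step 3:} The field $Q$.
There is $c<1$ with $2|H|\le c\dv\nu_{f^+}$ on $U$. For $\zeta\in C_c^1(U)$ it follows
that
\[
\Big|\int2H\zeta\Big|\le c\int|\zeta|\dv\nu_{f^+}\le c\int|\nabla\zeta| .
\]
By the Hahn--Banach theorem there is $Q_0\in L^\infty(U,\R^3)$ with $|Q_0|\le c$ and
$\dv Q_0=2H$. Near $K'$, its mollification $Q_\delta$ has divergence $2H_\delta$, the
mollification of $2H$. Add to $Q_\delta$ the gradient of the Newtonian potential of
$2\chi(H-H_\delta)$, where $\chi\in C_c^\infty(U)$ equals $1$ near $K'$. This correction
is $C^1$ and tends uniformly to $0$ with $\delta$. For small $\delta$ we obtain
$Q\in C^1(K',\R^3)$ with $\dv Q=2H$ and $\max|Q|<1$.

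\medskip\noindent\textbf{Step 4:} The minimizer lies in $K_L$.
Let $X=X_L$ be the minimizer in $K'$ given by Theorem \ref{obstacle}. We have
$\nabla G=0$ on $\Gamma$, and $G(p-\sigma\nabla G(p))\le G(p)$ on $K'$ for small
$\sigma>0$. Hence $X-\sigma\nabla G(X)$ is admissible and has values in $K'$.
Differentiating its energy at $\sigma=0$ gives $\int_B\LX G\le0$. By \eqref{LG}, each
function $(\rho_i\circ X)_+^2$ is constant, and it vanishes on $\partial B$. So
$X(\overline B)\subset K_L$, and $X$ is an $H$-surface by Theorem \ref{obstacle}.

\medskip\noindent\textbf{Step 5:} Conclusion.
Apply \eqref{mp} to $\log r-f^+$ and to $f^--\log r$. This gives upper and lower bounds
for $\log|X_L|$ that do not depend on $L$. Hence, for some large $L_1$, all the $X_L$
lie in $K_{L_1}$. Any continuous admissible $Y\colon\overline B\to\hC_\Omega$ lies in
some $K_L$, so $\F(X_{L_1})\le\F(X_L)\le\F(Y)$. Thus $X_{L_1}$ has least energy.

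An $H$-surface contained in $\Sigma_\Omega$ gives equality in \eqref{H1} at its regular
points. So the last assertion of the theorem follows from Lemma \ref{hopf}.\qed

\section{$H$-surfaces whose boundary lies on a leaf}

In this section $H\in C^1(\hC_\Omega)$ satisfies \eqref{H1}, $\Gamma$ is a positive
radial contour of class $C^{2,\alpha}$, and $X$ is any $H$-surface in $\hC_\Omega$
spanning $\Gamma$. By Theorem \ref{reg}, $X\in C^2(\overline B)$. Let $\tg$ be the
positive unit tangent of $\partial\Omega$, so that $\tg\wedge q=\n$ and
$q\wedge\n=\tg$.

\begin{lemma}\label{trans}
We have $X(B)\subset\Co_\Omega$. On $\partial B$ there are no branch points, and
$N\cdot X>0$.
\end{lemma}

\begin{proof}
The curve $\Gamma$ is not contractible in $\Sigma_\Omega$. So Lemma \ref{hopf} gives
$X(B)\subset\Co_\Omega$, and $X_\varrho\cdot\n>0$ on $\partial B$. Hence
$|X_\phi|=|X_\varrho|>0$, and $X_\phi=\gamma\tg+\gamma'q$ with $\gamma>0$. Therefore
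$(X_\varrho\wedge X_\phi)\cdot q=\gamma X_\varrho\cdot\n>0$.
\end{proof}

\begin{proposition}\label{leaf}
Let $\nu\in C^1(\hC_\Omega,\Sp)$ satisfy
\[
\dv\nu=-2H,\qquad\nu\cdot\curl\nu=0,\qquad\nu\cdot q\ge0 .
\]
Assume that along $\Gamma$ the field $\nu$ is orthogonal to $\Gamma$ and
$\nu\cdot q>0$. Then $X$ has no branch points and $N=\nu\circ X$ on $\overline B$.
\end{proposition}

The first two conditions say that $\nu$ is the normal field of a foliation by surfaces
of mean curvature $H$.

\begin{proof}
\textbf{Step 1:} A frame.
Choose a smooth positive orthonormal tangent frame on $\overline\Omega$. At $p=rq$,
apply to it the rotation about $q\wedge\nu$ that takes $q$ to $\nu(p)$. This gives a
positive orthonormal frame $(\mathbf e_1,\mathbf e_2,\nu)$ of class $C^1$ on
$\hC_\Omega$. Put $m=\mathbf e_1+i\mathbf e_2$. We extend the scalar and vector products
complex bilinearly, and evaluate $m$ and $\nu$ along $X$.

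We claim that $X_\phi\cdot m$ has winding number $1$ on $\partial B$. The vector
$X_\phi$ is orthogonal to $\nu$ and to $\n$. It is a positive multiple of
$\nu\wedge\n$, because $(\nu\wedge\n)\cdot\tg=\nu\cdot q>0$. Deform $\nu$ to $q$ by
normalizing $(1-\sigma)\nu+\sigma q$, and deform the frame accordingly. The vector
$\nu\wedge\n$ never vanishes along $\Gamma$ during this deformation, and it ends as
$\tg$. The claim follows from the theorem of turning tangents for $\partial\Omega$.

\medskip\noindent\textbf{Step 2:} A differential inequality.
With $X_w=\frac12(X_u-iX_v)$, define functions in $C^1(\overline B,\mathbb C)$ by
\[
a=X_w\cdot m,\qquad b=X_w\cdot\bar m,\qquad c=X_w\cdot\nu .
\]
Then
\[
X_w=\tfrac12a\bar m+\tfrac12bm+c\nu,\qquad
X_{\bar w}=\tfrac12\bar am+\tfrac12\bar b\bar m+\bar c\nu .
\]
Conformality reads $ab+c^2=0$. Moreover
\begin{equation}\label{Nnu}
E=(|a|+|b|)^2,\qquad (X_u\wedge X_v)\cdot\nu=|a|^2-|b|^2 .
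\end{equation}
The $H$-system reads $X_{w\bar w}=-iH\,X_w\wedge X_{\bar w}$. Since $\nu\wedge m=-im$,
$m\cdot\bar m=2$ and $m\cdot m=0$, we get
\begin{equation}\label{one}
X_{w\bar w}\cdot\bar m=H(b\bar c-c\bar a).
\end{equation}
Differentiating $\bar m\cdot\bar m=0$ and $\bar m\cdot\nu=0$, we find
\[
X_w\cdot\bar m_{\bar w}=\tfrac12b\,m\cdot\bar m_{\bar w}
-c\,\bar m\cdot D\nu[X_{\bar w}]
=-\tfrac12c\bar a\;\bar m\cdot D\nu[m]+O(|b|+|c|^2).
\]
The hypotheses on $\nu$ give
\[
\bar m\cdot D\nu[m]=\dv\nu-i\,\nu\cdot\curl\nu=-2H .
\]
Also $|c|^2=|a||b|$. Hence $X_w\cdot\bar m_{\bar w}=Hc\bar a+O(|b|)$. When we add this
to \eqref{one}, the terms in $c\bar a$ cancel, and we obtain
\begin{equation}\label{dbar}
|b_{\bar w}|\le C|b|\quad\text{in }B .
\end{equation}

\medskip\noindent\textbf{Step 3:} The boundary condition.
On $\partial B$ we have $E>0$, $N\cdot q>0$ and $\nu\cdot q>0$. So $N\ne-\nu$, and
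$a\ne0$ by \eqref{Nnu}. Since $X_\phi=i(wX_w-\bar wX_{\bar w})$ is orthogonal to $\nu$,
the number $wc$ is real. Therefore
\begin{equation}\label{real}
(wa)(wb)=-(wc)^2\le0\quad\text{on }\partial B .
\end{equation}
It follows that $wb=-j\,\overline{wa}$ with $j\ge0$, and so
\[
X_\phi\cdot m=i(wa-\overline{wb})=i(1+j)\,wa .
\]
By Step 1, $a$ has winding number $0$. Thus $a=|a|e^{i\omega}$ on $\partial B$, with
$\omega\in C^1(\partial B,\R)$.

\medskip\noindent\textbf{Step 4:} Conclusion.
We use the similarity principle of Bers and Vekua. Let $A=b_{\bar w}/b$ where $b\ne0$,
and $A=0$ elsewhere. By \eqref{dbar}, $A$ is bounded and $b_{\bar w}=Ab$. The Cauchy
transform of $A$ is H\"older continuous on $\overline B$. Adding a holomorphic function
to it, we obtain $\xi\in C^0(\overline B)\cap W^{1,4}_{\rm loc}(B)$ with
$\xi_{\bar w}=A$ in $B$ and $\operatorname{Im}\xi=-\omega$ on $\partial B$.

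The function $w^2e^{-\xi}b$ is holomorphic in $B$ and continuous on $\overline B$. By
\eqref{real} it is real on $\partial B$, so it is constant. It vanishes at $w=0$. Hence
$b\equiv0$, and then $c\equiv0$.

Now $X_w=\frac12a\bar m$, and $X_{w\bar w}$ is parallel to $\nu$. Therefore
$|a_{\bar w}|=|X_w\cdot m_{\bar w}|\le C|a|$. As above, $a$ is the product of a
holomorphic function and a continuous nonvanishing one. Its winding number is $0$, so
it has no zeros. By \eqref{Nnu}, $E>0$ and $N=\nu\circ X$.
\end{proof}

\section{Uniqueness and representation as a radial graph}

We first construct the foliation. The boundary barriers are those of Serrin \cite{Se}.

\begin{proposition}\label{dirichlet}
Under the assumptions of Theorem \ref{T3}, for every $\tau\in\R$ the problem
\[
\M g=h(e^gq)\ \text{ in }\Omega,\qquad g=\varphi+\tau\ \text{ on }\partial\Omega
\]
has a unique solution $g_\tau\in C^{2,\alpha}(\overline\Omega)$. The map
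$(q,\tau)\mapsto e^{g_\tau(q)}q$ is a $C^1$ diffeomorphism of
$\overline\Omega\times\R$ onto $\hC_\Omega$. The unit normals of the graphs form a $C^1$
vector field on $\hC_\Omega$.
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{mon} and the comparison principle. Choose $e\in\Sp$ with
$q\cdot e>0$ on $\overline\Omega$. The graph of $f_0=-\log(q\cdot e)$ is planar, so
$\M f_0=0$. Extend $\varphi$ to $\overline\Omega$ and consider, for $\sigma\in[0,1]$,
\begin{equation}\label{hom}
\M g=\sigma h(e^gq)\ \text{ in }\Omega,\qquad
g=\varphi_\sigma:=(1-\sigma)f_0+\sigma(\varphi+\tau)\ \text{ on }\partial\Omega .
\end{equation}
Solutions are of class $C^3$ in $\Omega$. We estimate them uniformly in $\sigma$.

\emph{Height.} By \eqref{H3} there are $f_1,f_2$ with $\M f_1<\min\{0,\inf h\}$ and
$\M f_2>\max\{0,\sup h\}$. Then $g-f_1$ has no interior maximum, and $g-f_2$ has no
interior minimum. So $g$ is bounded. For $\sigma=1$ we get $|g-\tau|\le C$, with $C$
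independent of $\tau$.

\emph{Gradient on the boundary.} Let $\delta$ be the spherical distance from
$\partial\Omega$, and evaluate $\kappa$ at the nearest boundary point. Near
$\partial\Omega$ we have $\Delta\delta\le-\kappa$ and, by \eqref{H1},
$|\M g|\le\kappa+C_0\delta$. In the strip $\{\delta<j^{-1/2}\}$ consider
\[
y=\varphi_\sigma+\chi(\delta),\qquad\chi(\delta)=A^{-1}\log(1+j\delta),\qquad A\ge1 .
\]
Then $\chi''=-A\chi'^2$ and $\delta\chi'\le1$. For fixed $A$ and large $j$, $\chi'$ is
uniformly large in the strip. So $W=\sqrt{1+|\nabla y|^2}$ satisfies $|W-\chi'|\le C$
and $\frac12\chi'\le W\le2\chi'$. In an orthonormal frame,
\[
W\M y=\Delta y-W^{-2}D^2y(\nabla y,\nabla y)-2 .
\]
Since $D^2\delta(\nabla\delta,\cdot)=0$, we obtain
\[
W(\M y+\kappa+C_0\delta)\le C+\chi'(\Delta\delta+\kappa)+\chi''W^{-2}\le C-A/4,
\]
with $C$ independent of $A$ and $j$. Fix $A>4C$. Then take $j$ so large that $y\ge g$ on
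the inner edge of the strip. Since $\M y<\M g$, we have $g\le y$ in the strip. In the
same way $g\ge\varphi_\sigma-\chi(\delta)$. This bounds $\nabla g$ on $\partial\Omega$.

\emph{Gradient in the interior.} Let $S$ be the graph of $g$ in the product
$\Sp\times\R$, with height function $t$ and upward unit normal $\nu_S$. Put
$\Theta=1/W$ and $\mathcal H=\dv(\nabla g/W)=\sigma h+2\Theta$, where $h$ is regarded as
a function of $(q,t)$. We use the standard identities
\begin{gather*}
|\nabla_St|^2=1-\Theta^2,\qquad\Delta_St=\mathcal H\Theta,\\
\Delta_S\Theta=-\langle\nabla_S\mathcal H,\partial_t\rangle
-\big(|\mathrm{II}|^2+\mathrm{Ric}(\nu_S,\nu_S)\big)\Theta .
\end{gather*}
By \eqref{mon}, $\langle\nabla_Sh,\partial_t\rangle
=h_t-\Theta\langle\nabla h,\nu_S\rangle\ge-C\Theta$. Hence
$\Delta_S\Theta\le C\Theta+2|\nabla_S\Theta|$. At an interior minimum of
$\log\Theta-At$ this yields
\[
0\le C(1+A)-A^2(1-\Theta^2),
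\]
so $\Theta^2\ge\frac12$ at that point if $A$ is large. Together with the previous
estimates, this bounds $\nabla g$ on $\overline\Omega$.

The H\"older gradient estimate and the Schauder estimates
\cite[Theorems 13.7 and 6.6]{GT} now bound $g$ in $C^{2,\alpha}(\overline\Omega)$. By
\eqref{mon}, the linearized operator has a nonpositive coefficient of order zero, so its
Dirichlet problem is uniquely solvable. The implicit function theorem in $C^{2,\gamma}$,
$0<\gamma<\alpha$, and the continuity method solve \eqref{hom} up to $\sigma=1$.

The same theorem shows that $\tau\mapsto g_\tau$ is $C^1$ with values in
$C^{2,\gamma}(\overline\Omega)$. The function $\partial_\tau g_\tau$ solves the
linearized equation with boundary value $1$. By the strong maximum principle it is
positive on $\overline\Omega$. Since $|g_\tau-\tau|\le C$, the remaining assertions
follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
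A conformal parametrization of the graph of $g_0$ is an $H$-surface spanning $\Gamma$.

Conversely, let $X$ be any $H$-surface in $\hC_\Omega$ spanning $\Gamma$. Let $\nu$ be
the normal field of the graphs of the $g_\tau$, with $\nu\cdot q>0$. It satisfies the
hypotheses of Proposition \ref{leaf}. So $X$ is an immersion with $N=\nu\circ X$. The
leaf parameter $\tau$ is then constant along $X$, and it vanishes on $\Gamma$. Thus $X$
maps into the graph of $g_0$. The map $PX\colon\overline B\to\overline\Omega$ has
positive Jacobian and degree one, and it maps $B$ into $\Omega$. Hence it is a
diffeomorphism. So $X$ is an orientation preserving conformal parametrization of the
graph of $g_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\kappa\ge\cot\beta$, and both $\Lambda(\Omega)$ and $\mu(\Omega)$ exceed
$\cot\beta$. So Theorem \ref{T3} applies. It remains to show that an $H$-surface $X$ in
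$\hC_\beta$ spanning $\Gamma$ lies in $\hC_\Omega$. We may assume
$\Omega\ne D_\beta$. Then $X(B)\subset\Co_\beta$ by Lemma \ref{hopf}.

Let $e\ne e_3$ be the centre of a cap of radius $\beta$ containing $\Omega$, and put
$z_\sigma=(1-\sigma)e_3+\sigma e$. Let $I$ be the closed set of those
$\sigma\in[0,1]$ for which
\begin{equation}\label{sweep}
PX\cdot z_\sigma\ge|z_\sigma|\cos\beta
\end{equation}
on $\overline B$. There is $c>0$ with $|z_\sigma|\le1-c\sigma$ for $\sigma\le\frac12$.
On a neighbourhood of $\partial B$ we have $PX\cdot e\ge(1-c)\cos\beta$, so
\eqref{sweep} holds there for all $\sigma\le\frac12$. Outside this neighbourhood it
holds for small $\sigma$, because $X(B)\subset\Co_\beta$. Thus $I$ contains an interval
$[0,\sigma_0]$ with $\sigma_0>0$.

If $\sigma\in I\cap(0,1)$, then \eqref{sweep} is strict on $\partial B$. It is strict
in $B$ too, by the local argument of Lemma \ref{hopf} applied to the cone with axis
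$z_\sigma$. So $I\cap(0,1)$ is open, and therefore $1\in I$. Since $\overline\Omega$ is
the intersection of its closed supporting caps, $X$ lies in $\hC_\Omega$.
\end{proof}

For surfaces that are stable in the sense of \cite[Definition 2.7]{CI}, no interior
bound is needed. In particular, the next result applies to the least energy surface in
the whole range of Theorem \ref{T1}.

\begin{proposition}\label{stable}
Let $H\in C^{1,\alpha}_{\rm loc}(\hC_\Omega)$ satisfy \eqref{H1} and \eqref{mon}, and
let $\Gamma$ be a positive radial contour of class $C^{3,\alpha}$. Then, up to
reparametrization, at most one stable $H$-surface in $\hC_\Omega$ spans $\Gamma$, and it
is a radial graph.
\end{proposition}

\begin{proof}
Such a surface is of class $C^{3,\alpha}(\overline B)$ by \cite[Sect.~2.3]{DHT}, and
$N\cdot X>0$ on $\partial B$ by Lemma \ref{trans}. According to
\cite[Proposition 5.1]{CI}, stability and \eqref{mon} extend this inequality to
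$\overline B$, where $N$ is continued across the branch points. So $PX$ has positive
Jacobian away from the finitely many branch points. Near a branch point of order $j$,
the expansion $X_w=A(w-w_0)^j+o(|w-w_0|^j)$ shows that $PX$ has local degree $j+1$.
Since the total degree is one, there are no branch points and $PX$ is a diffeomorphism.
Uniqueness follows from the comparison principle for graphs.
\end{proof}

\section{Optimality of the bounds}

\begin{proof}[Proof of Theorem \ref{T2}\emph{(i)}]
We show that solutions for small curves must be small, and then use a flux identity as
in Heinz \cite{He1}.

Suppose that $2|H(p_0)|>k_0:=k(p_0)$ at some $p_0\in\Sigma_\Omega$, and let
$\n_0=\n(p_0)$. Near $p_0$, the surface $\Sigma_\Omega$ consists of the points
$p_0+x-\zeta(x)\n_0$ with $x\perp\n_0$. Here $\zeta$ is convex, $\zeta(0)=0$,
$\nabla\zeta(0)=0$ and $\Delta\zeta(0)=k_0$. Let $\Gamma_\e$ be the curve $|x|=\e$ on
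$\Sigma_\Omega$. Orient it so that every $X$ spanning it satisfies
\[
H(p_0)\int_B(X_u\wedge X_v)\cdot\n_0=-\pi\e^2|H(p_0)| .
\]
Assume that, for all small $\e$, an $H$-surface $X=X_\e$ in $\hC_\Omega$ spans
$\Gamma_\e$.

Since $\sup|h|<\Lambda(\Omega)$, there is a strict barrier $\rho=\log r-f^+$ on all of
$\hC_\Omega$. By \eqref{mp}, applied to $\rho$ and to $f^--\log r$, the $X_\e$ lie in a
fixed compact subset of $\hC_\Omega$. Integrating $\Delta e^{A\rho(X)}\ge c'E$ and using
$|X_\varrho|=|X_\phi|$, we get
\[
\int_BE\le C\,\mathrm{length}(\Gamma_\e)\le C\e .
\]
If a ball of radius $\delta\le1$ centred on $X(B)$ does not meet $\Gamma_\e$, the
monotonicity formula for bounded mean curvature \cite[\S17]{Si} gives
$\int_BE\ge c\delta^2$. Hence $X_\e\to p_0$ uniformly. For small $\e$ it follows that
$\Delta|X-p_0|^2\ge2E$, and integration gives $\int_BE\le C\e^2$. Integrating the
$H$-system, we conclude that
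\begin{equation}\label{flux}
\int_{\partial B}X_\varrho\cdot\n_0=-2\pi\e^2|H(p_0)|+o(\e^2).
\end{equation}

Let $\eta$ be a unit vector tangent to $\Sigma_\Omega$ and normal to $\Gamma_\e$. The
vector $X_\varrho$ lies in the span of $\n$ and $\eta$. Also $X_\varrho\cdot\n\ge0$,
because $X$ lies in the cone. As $\n\cdot\n_0>0$, we get
$X_\varrho\cdot\n_0\ge-|X_\phi||\eta\cdot\n_0|$. By convexity $\nabla\zeta\cdot x\ge0$,
so $|\eta\cdot\n_0|=\nabla\zeta\cdot x/|x|+O(\e^2)$. The divergence theorem now gives
\[
\int_{\partial B}X_\varrho\cdot\n_0\ge-\int_{|x|<\e}\Delta\zeta+o(\e^2)
=-\pi\e^2k_0+o(\e^2).
\]
This contradicts \eqref{flux} for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\emph{(ii)}]
We construct a rotationally symmetric foliation with planar leaves near the vertex and
with an annular leaf asymptotic to a cone, as in Reeb's foliation. Then we define $H$
as the mean curvature of the leaves.

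Call $\psi\colon[0,\beta]\to[-\frac\pi2,\frac\pi2]$ \emph{good} if it extends to a
smooth odd function and
\[
0\le\D\psi<\lambda\ \text{ on }[0,\beta],\qquad\D\psi(\beta)<\cot\beta .
\]

\medskip\noindent\textbf{Step 1:} A good function that reaches $\frac\pi2$.
Fix $\ell\in(\Lambda(\beta),\lambda)$. By Lemma \ref{constants}, $\psi_\ell\ge0$ reaches
$\frac\pi2$ at some $\vartheta<\beta$, and $\psi_\ell'\to+\infty$ there. Take $\e>0$
small and $\theta_0<\vartheta$ close to $\vartheta$. Continue
$\psi_\ell|_{[0,\theta_0]}$ to a smooth function $\psi_*$ on $[0,\beta]$ such that
\[
\psi_\ell(\theta_0)\le\psi_*\le\tfrac\pi2,\qquad
-2\le\psi_*'\le(1+\e)\psi_\ell'(\theta_0)\qquad\text{on }[\theta_0,\beta],
\]
and such that $\max\psi_*=\frac\pi2$, $\psi_*(\beta)<\frac\pi2$ and
$\psi_*'(\beta)=-2$. There is room for this, because
$(\frac\pi2-\psi_\ell(\theta_0))/\psi_\ell'(\theta_0)\to0$ as $\theta_0\to\vartheta$. On
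$[\theta_0,\beta]$ we have
\[
0<\D\psi_*\le(1+\e)\big(2+\psi_\ell'(\theta_0)\big)\cos\psi_\ell(\theta_0)+\cot\theta_0 .
\]
As $\theta_0\to\vartheta$, the right-hand side tends to
$(1+\e)(\ell-\cot\vartheta)+\cot\vartheta$, which is less than $\lambda$ for small $\e$.
Also $\D\psi_*(\beta)=\sin\psi_*(\beta)\cot\beta<\cot\beta$. So $\psi_*$ is good, and
$\D\psi_*>0$.

\medskip\noindent\textbf{Step 2:} A path of good functions.
For some $\gamma_0<1$, all the functions $\gamma\psi_*$ with $\gamma_0\le\gamma\le1$ are
good. Put $F=\D(\gamma_0\psi_*)$. For $\sigma\in[0,1]$, comparison gives
\[
-\theta\le\psi_{\sigma F}\le\gamma_0\psi_*<\tfrac\pi2 .
\]
So $\psi_{\sigma F}$ exists on $[0,\beta]$ and is good. Joining the two families and
reparametrizing, we obtain a smooth path $\psi^\sigma$, $\sigma\in\R$, of good
functions. It equals $-\theta$ for $\sigma\le0$ and $\psi_*$ for $\sigma\ge1$.

\medskip\noindent\textbf{Step 3:} Definition of $H$.
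Let $t=\log r$, and let $e_\theta$ be the unit vector in the direction of increasing
$\theta$. For $L>0$ set
\[
\psi(t,\theta)=\psi^{t/L}(\theta),\qquad
\nu=\cos\psi\;q+\sin\psi\;e_\theta,\qquad H=-\tfrac12\dv\nu .
\]
The field $\nu$ is smooth on $\hC_\beta$, and $\nu\cdot q\ge0$. Its curl is azimuthal,
so $\nu\cdot\curl\nu=0$. For $r\le1$ we have $\nu=e_3$ and $H=0$. Moreover
\[
-h=\D\psi-\psi_t\sin\psi=\D\psi+O(1/L).
\]
By compactness of the path, for large $L$ we have $|h|\le\lambda$ in $\hC_\beta$ and
$|h|\le\cot\beta$ on $\Sigma_\beta$.

\medskip\noindent\textbf{Step 4:} Nonexistence.
Let $\Gamma$ be the positively oriented circle $\{t=L+1,\ \theta=\beta\}$. Let
$\theta_1<\beta$ be the largest point at which $\psi_*=\frac\pi2$. Consider the surface
of revolution
\[
S=\Big\{t=L+1+\int_\theta^\beta\tan\psi_*\,d\theta',\quad
\theta_1<\theta\le\beta\Big\}.
\]
It contains $\Gamma$ and does not meet the axis. It is closed in $\hC_\beta$, because
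the integral diverges as $\theta\downarrow\theta_1$. It is a level set of the function
$t-\int_\theta^\beta\tan\psi_*\,d\theta'$, whose gradient is parallel to $\nu$ in
$\{t>L,\ \theta>\theta_1\}$.

Suppose that an $H$-surface $X$ in $\hC_\beta$ spans $\Gamma$. By Proposition
\ref{leaf}, $X_u$ and $X_v$ are orthogonal to $\nu$. Hence $X^{-1}(S)$ is both open and
closed in $\overline B$, and so $X(\overline B)\subset S$. This is impossible, since
$\Gamma$ winds once around the axis.
\end{proof}

\begin{remark}\label{last}
For $\Omega=D_\beta$, neither constant in \eqref{H3} can be increased. Let
$\ell>\mu(\beta)$. For every constant in $(\mu(\beta),\ell)$, the solution of
\eqref{odemu} reaches $1$ in $(0,\beta]$, by the definition of $\mu$. The argument for
\eqref{strict} then shows that the solution with constant $\ell$ reaches $1$ at some
$\vartheta<\beta$. Let $f$ be the corresponding function on $D_\vartheta$.

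Take a smooth $h=h(\theta)\ge0$ that vanishes near $\beta$ and is slightly larger than
$\ell$ on $[0,\vartheta]$, with $\max h$ as close to $\ell$ as we wish. It satisfies
\eqref{H1} and \eqref{mon}. For any $g\in C^2(\overline{D_\beta})$, the function $g-f$
has an interior maximum in $D_\vartheta$, because $f'\to+\infty$ at $\vartheta$. At that
point $\M g\le\ell<h$. So no radial graph over $\overline{D_\beta}$ has mean curvature
$H$. The same argument, with $s_\ell$ for $\ell>\Lambda(\beta)$ and $h\le0$, applies to
the lower bound.
\end{remark}

\end{document}
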